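\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vk}{{\bf k}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vU}{{\bf U}}
\newcommand{\sK}{{\cal K}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Selection between hexagons and triangles in weakly damped\\
parametric surface waves driven by two frequency components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cubic amplitude equations cannot distinguish hexagonal from triangular Faraday
waves when the response is subharmonic. The fifth order coefficient that
decides between them is derived from the Navier--Stokes equations for a deep
fluid, to leading order in the damping parameter $\gamma$ and with nonlinear
viscous terms retained. It is obtained in closed form for any ratio of
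capillarity to gravity away from resonance, and for a driving force with
frequencies in the ratio $1:2$, or $1:2:3$. For $1:2$ forcing and at the
critical wavenumber, hexagons are found to be unstable to triangles on the
whole subharmonic side of the bicritical line whenever surface tension
provides more than one third of the restoring force. At lower frequencies
either pattern can be stable, and the relative phase of the two components
can switch from one to the other. The selection is also reversed by a change
in wavenumber of order $\gamma^2$, with hexagons always on the short wave side.
\end{abstract}

\section{Introduction}

Vertical vibration of a fluid layer excites standing waves on its surface
which, in a large container, arrange themselves into regular patterns. Three
waves of equal amplitude with wavevectors $120^\circ$ apart form either
hexagons or triangles, depending on the sum of their spatial phases. In this
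paper we determine which of the two is stable near onset in a deep fluid of
low viscosity, when the response to the vibration is subharmonic.

Let $\omega_0$ be the frequency of the waves, and define $k_0$ by
$\omega_0^2=gk_0+\sigma k_0^3/\rho$, where $g$ is gravity, $\sigma$ the
surface tension and $\rho$ the density. With $1/\omega_0$ and $1/k_0$ as units
of time and length, a fluid of kinematic viscosity $\nu$ is described by
\begin{equation}
\gamma=\frac{2\nu k_0^2}{\omega_0},\qquad
\Gamma=\frac{\sigma k_0^3}{\rho\omega_0^2},\qquad G=1-\Gamma ,
\end{equation}
and the inviscid dispersion relation is $\Omega^2(K)=K(G+\Gamma K^2)$. The
effective gravity is taken to be $G+4fF(t)$, with
\begin{equation}
\label{force}
F(t)=\sin 2t+\kappa\sin(4t+\phi)+\kappa'\sin(6t+\phi').
\end{equation}
Our main interest is in the frequency ratio $1/2$, for which $\kappa'=0$. The
third component is carried along because it adds no work. The first component
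is assumed throughout to be the one that destabilizes the flat surface.

With a frequency ratio of $1/2$, M\"uller (1993) observed both hexagons and
triangles in the subharmonic regime, and attributed the choice between them to
a fifth order term in a phenomenological amplitude equation. The two patterns
also compete under sinusoidal forcing (Kumar \& Bajaj 1995). Zhang \& Vi\~nals
(1997b) derived standing wave amplitude equations for M\"uller's forcing from
a quasi-potential model that omits nonlinear viscous terms (Zhang \& Vi\~nals
1997a). They found a region in which three waves are preferred. Since their
equations are cubic, they could only identify the pattern there as hexagonal
or triangular.

The cubic theory has since been developed much further. Its coefficients were
obtained from the Navier--Stokes equations by Chen \& Vi\~nals (1997, 1999)
for one frequency, and numerically by Skeldon \& Guidoboni (2007) for two.
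Their dependence on the forcing amplitudes and phases has been explained by
symmetry (Silber, Topaz \& Skeldon 2000; Porter \& Silber 2002; Skeldon \&
Porter 2011), and there are detailed comparisons with experiment (Westra,
Binks \& van de Water 2003; Skeldon \& Rucklidge 2015). Subharmonic hexagons
and triangles remain degenerate at that order. To our knowledge, the
coefficient that separates them has not been calculated from the fluid
equations, even for sinusoidal forcing.

We calculate it here in the limit $\gamma\to0$. At the critical wavenumber the
calculation can be reduced to an energy balance on free inviscid standing
waves, so that the viscous problem need not be solved to fifth order. The
ingredients of this reduction have been used before at lower order.
Evaluating the dissipation on the potential flow is classical (Lamb 1932), and
was applied to Faraday patterns by Milner (1991), Miles (1993) and Yoshimatsu
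\& Funakoshi (1998). The effect on the cubic coefficient of the small shift of
the critical wavenumber was emphasized by Mancebo \& Vega (2004). Our analysis,
like theirs, is a formal asymptotic expansion.

Section 2 relates the coefficients of the amplitude equations to the energy
balance. They are evaluated in section 3, where the main result is
Eq.~(\ref{main}), and are then used to study pattern selection. The range of
validity of the results is discussed in section 4.

\section{Energy balance near onset}

\subsection{Hexagonal versus triangular patterns}

Let $A_j$ be the complex amplitudes of three standing waves of wavenumber $k$,
directed along unit vectors with $\vk_1+\vk_2+\vk_3=0$. Let $f_n(k)$ be the
neutral curve, $k_c$ its minimum, and $\varepsilon=(f-f_n)/f_n$. A subharmonic
response makes the amplitude equations odd in the $A_j$. The spatial
symmetries then require (Golubitsky, Swift \& Knobloch 1984; M\"uller 1993)
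\begin{equation}
\label{swae}
t_0\frac{dA_1}{dt}=\Bigl[\varepsilon-g_0|A_1|^2
-g(\tfrac{\pi}{3})\bigl(|A_2|^2+|A_3|^2\bigr)-Q\Bigr]A_1
-\Lambda\,A_1^*A_2^{*2}A_3^{*2}+\cdots .
\end{equation}
Here $t_0>0$, $g(\vartheta)$ couples two waves at an angle $\vartheta$, and
$Q$ is a real quadratic form in $\varepsilon$ and the $|A_j|^2$. For
$|A_j|=R$, the phase $\Psi=\arg(A_1A_2A_3)$ obeys
\begin{equation}
t_0\,d\Psi/dt=3\Lambda R^4\sin2\Psi .
\end{equation}
The steady states are hexagons ($\cos2\Psi=1$) and regular triangles
($\cos2\Psi=-1$). Both bifurcate supercritically and are stable to changes in
the moduli if $g_0>g(\pi/3)>-g_0/2$. Under this condition hexagons are stable
for $\Lambda<0$, and triangles for $\Lambda>0$. The two branches are given by
\begin{equation}
\label{branch}
\varepsilon=\bigl[g_0+2g(\tfrac\pi3)\bigr]R^2
+(\mbox{const}+\Lambda\cos2\Psi)R^4+\cdots .
\end{equation}
Hence $\Lambda$ can be found from time periodic solutions alone, by comparing
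the forcing needed to sustain each pattern at the same amplitude.

\subsection{Expansion at fixed temporal phase}

Consider a solution of period $2\pi$ with surface elevation $h$. An overbar
will denote a horizontal average, and $\av{\ }$ a time average. Define
\begin{equation}
P=\tfrac12\overline{h^2},\qquad
V=GP+\Gamma\,\overline{\bigl(1+|\nabla h|^2\bigr)^{1/2}-1},\qquad
D=\gamma\,\overline{\int_{-\infty}^h{\sf S}(\vu):{\sf S}(\vu)\,dz},
\end{equation}
where ${\sf S}(\vu)$ is the rate of strain, and let $\sK$ be the kinetic energy
per unit area. The Navier--Stokes equations give $d(\sK+V)/dt=-4fF\dot P-D$,
and therefore the exact relation
\begin{equation}
\label{balance}
\av{D}=4f\av{\dot FP}.
\end{equation}

We define $A_j$ and a temporal phase $\theta$ by requiring that the component
of $h$ with wavevector $k\vk_j$ and unit frequency be exactly
$A_j\cos(t+\theta)$. For lines, rhombs, hexagons and triangles, symmetry
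reduces the equations for these components to two real conditions. We
prescribe $R$ and $\theta$, and solve these conditions for $k$ and $f$:
\begin{equation}
\label{kf}
\begin{split}
k&=k^{(0)}+k^{(2)}R^2+\bigl(k^{(4)}+\tilde k\cos2\Psi\bigr)R^4+\cdots,\\
f&=f^{(0)}+f^{(2)}R^2+\bigl(f^{(4)}+\tilde f\cos2\Psi\bigr)R^4+\cdots,
\end{split}
\end{equation}
with coefficients that depend on $\theta$. The leading terms parametrize the
neutral curve. For small $\gamma$ they follow from the damped Mathieu equation,
\begin{equation}
\label{neutral}
f^{(0)}=\frac{\gamma}{\cos2\theta}+O(\gamma^{3/2}),\qquad
k^{(0)}=1+\frac{2\gamma\tan2\theta}{1+2\Gamma}+O(\gamma^{3/2}),
\end{equation}
so that $\theta\to0$ at $k=k_c$. We now eliminate $\theta$ from (\ref{kf}) at
fixed $k$ and compare with (\ref{branch}). The coefficient of $R^2$ in
$\varepsilon$ is $(f^{(2)}-f_n'k^{(2)})/f_n$, and
\begin{equation}
\label{exact}
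\Lambda(k)=\bigl[\tilde f-f_n'(k)\,\tilde k\bigr]/f_n(k).
\end{equation}
These relations hold for any viscosity. Since $f_n'(k_c)=0$, only the limits
of $f^{(2)}/\gamma$ and $\tilde f/\gamma$ at $\theta=0$ are needed at the
critical wavenumber.

The expansion (\ref{kf}) has the advantage that the nearly singular linear
operator of the critical modes is never inverted. Every other component of
$h$, of wavenumber $K$ and frequency $j$, is obtained on dividing by
$\Omega^2(K)-j^2+O(\gamma)$. Those that enter $\tilde k$ and $\tilde f$ will be
seen to have $K=1,2$ with $j=0,2,4$; $K=\sqrt3$ with $j=1,3$; and $K=1$ with
$j=3,5$. For $0\le\Gamma\le1$ the only divisor among these that can vanish is
$\Omega^2(2)-4=2(3\Gamma-1)$. We therefore assume $\Gamma\neq1/3$. In
calculating $g(\vartheta)$ we exclude in the same way the triad resonances
$\Omega(|\vk_1\pm\vk_2|)=2$. For $\vartheta=\pi/3$ this excludes
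$\Gamma\approx0.655$.

The oscillatory flow is then that of a free inviscid standing wave of unit
frequency, apart from corrections of order $\delta=\gamma^{1/2}$. These include
a rotational velocity of order $\delta$ in a surface layer of thickness
$\delta$. The rate of strain in this layer is of order one, and so the layer
changes $D$ by a relative amount $O(\delta)$.

\subsection{Steady streaming}

The steady part of the velocity needs a separate argument, because it is
resisted only by viscosity and need not vanish with $\gamma$ (Longuet-Higgins
1953; Vega, Knobloch \& Martel 2001). In the manner of Lagrangian mean theory
(Andrews \& McIntyre 1978), we decompose the particle motion, order by order
in $R$, into two parts. The first is a steady solenoidal flow $\vU$ in the
undisturbed domain, tangent to its surface. The second is a time periodic,
volume preserving map $\Xi$ onto the actual domain. Then $\vu=\vw+\Xi_*\vU$,
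where $\vw$ is the velocity of the map and $\Xi_*$ denotes transport of a
vector field by it.

Let $\vv$ be any steady solenoidal field tangent to the undisturbed surface.
Its image ${\bf Z}=\Xi_*\vv$ is solenoidal and tangent to the free surface, and
\[
(\partial_t+\vu\cdot\nabla){\bf Z}={\bf Z}\cdot\nabla\vu
+\Xi_*(\vU\cdot\nabla\vv-\vv\cdot\nabla\vU).
\]
Pressure, gravity and surface tension do no work on ${\bf Z}$, and
$\int\vu\cdot({\bf Z}\cdot\nabla\vu)\,dV=0$. The time average of
$(d/dt)\int\vu\cdot{\bf Z}\,dV$ therefore gives
\begin{equation}
\label{stream}
\gamma\Bigl\langle\int{\sf S}(\vu):{\sf S}({\bf Z})\,dV\Bigr\rangle
=\Bigl\langle\int\vu\cdot\Xi_*(\vU\cdot\nabla\vv-\vv\cdot\nabla\vU)\,dV
\Bigr\rangle .
\end{equation}
Terms of odd order in $R$ contain only odd frequencies, so that
$\vU=R^2\vU_2+R^4\vU_4+\cdots$.

At order $R^2$ the right hand side of (\ref{stream}) is absent. What remains
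is a Stokes problem for $\vU_2$, driven by
$\av{\int{\sf S}(\vw):{\sf S}({\bf Z})\,dV}$. This source vanishes for an
inviscid standing wave, because $\Xi$ is even in time and $\vw$ is odd. The
surface layer leaves a source of order $\delta$. Thus $\vU_2=O(\delta)$, with
gradients of order one only inside the layer.

At order $R^4$, only the rotational part of $\vu$ contributes to the right hand
side, since the field that multiplies it is solenoidal and tangent to the
surface. The integrand is $O(\delta^2)$ in the bulk and $O(\delta)$ in the
layer. The right hand side is therefore $O(\gamma)$, and $\vU_4$ is at most of
order one.

A bounded $\vU_4$ does not affect the limit that we seek. A steady flow solves
the linearized Euler equations with $h=0$, and so it first changes $h$ at
order $R^5$, through its product with the linear wave. This change has unit
frequency and is odd in time. It does not alter $\tilde k$, which is fixed by
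the terms in $\cos t$. It does not alter $P$ at order $R^6$, since its
component on the critical modes is zero by the definition of $A_j$ and
$\theta$. Finally, the induced changes in $h$ and $\vu$ have the opposite
parity in time to the wave itself, so that the change in $D$ at order $R^6$
has zero average.

We conclude that $k$ and both sides of (\ref{balance}) may be evaluated on the
free inviscid standing wave, with an error $O(\gamma^{1/2})$ in $g(\vartheta)$
and $\Lambda$.

\subsection{Expressions for the coefficients}

A linear wave of unit frequency contributes $2\gamma k|A_j|^2$ to the left hand
side of (\ref{balance}), and $2f|A_j|^2$ to the right hand side. If
nonlinearity raises the squared frequency by a small amount $T$, the
wavenumber has to change by $-T/(1+2\Gamma)$ to keep the frequency at unity.

For two waves, let $T_3|A_2|^2$ be the change in the squared frequency of the
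first that is caused by the second. Let $D_4$ and $P_4$ be one quarter of the
coefficients of $|A_1|^2|A_2|^2$ in $D$ and $P$. Rhombs have
$\varepsilon=[g_0+g(\vartheta)]R^2$, and (\ref{balance}) gives
\begin{equation}
\label{gform}
g(\vartheta)=-\frac{T_3}{1+2\Gamma}+\frac{\av{D_4}}{\gamma}-4\av{\dot FP_4}.
\end{equation}
Setting $A=A_1+A_2$ in a single wave shows that $g_0=g(0)/2$.

For three waves, translation invariance allows $D$ and $P$ to depend on $\Psi$
only through $A_1A_2A_3$. Terms of degree three and five have odd frequencies
and drop out of (\ref{balance}). The first that survive are $(A_1A_2A_3)^2$ and
its conjugate. Let $D_6$ and $P_6$ be one third of their coefficients, and let
$T_5R^4\cos2\Psi$ be the part of the squared frequency that depends on $\Psi$.
Then (\ref{balance}) reads
\[
6\gamma kR^2+6\av{D_6}R^6\cos2\Psi+\cdots
=6fR^2+24f\av{\dot FP_6}R^6\cos2\Psi+\cdots,
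\]
where the omitted terms of degree four and six are common to both patterns.
Therefore
\begin{equation}
\label{Lform}
\tilde k=-\frac{T_5}{1+2\Gamma},\qquad
\Lambda(k_c)=-\frac{T_5}{1+2\Gamma}+\frac{\av{D_6}}{\gamma}-4\av{\dot FP_6}.
\end{equation}
Since $P$ is even in time, the forcing enters only through
\begin{equation}
s=\kappa\cos\phi,\qquad s'=\kappa'\cos\phi' .
\end{equation}
Indeed, if $P=\sum p_j\cos jt$ then $\av{\dot FP}=p_2+2sp_4+3s'p_6$.

\section{Standing wave amplitude equations}

\subsection{Free standing waves}

We expand in monomials $Z^\alpha$ of the variables
$Z_j=A_j\exp(i\vk_j\cdot{\bf r})$ and their conjugates. A monomial has
wavevector $\vk_\alpha$, of modulus $K_\alpha$. The elevation is
$h=\sum h_\alpha Z^\alpha$ and the velocity potential is
$\sum\Phi_\alpha Z^\alpha\exp(K_\alpha z)$. Terms with $K_\alpha=0$ are absent
from $h$ and irrelevant in the potential. Let $E_\alpha(\lambda)$ be the
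coefficient of $Z^\alpha$ in $\exp(\lambda h)/\lambda$. The kinematic
condition, written as conservation of volume, and the potential $\psi$ at the
surface are
\begin{equation}
\label{kin}
\dot h_\alpha=\sum_\beta(\vk_\alpha\cdot\vk_\beta)\Phi_\beta
E_{\alpha-\beta}(K_\beta),\qquad
\psi_\alpha=\sum_\beta K_\beta\Phi_\beta E_{\alpha-\beta}(K_\beta).
\end{equation}
These give $\sK=\frac12\overline{\psi\,\partial_th}$ as a quadratic form in the
$\dot h_\alpha$. The motion follows from the Lagrangian $\sK-V$.

Let $q=K_\beta K_{\beta'}-\vk_\beta\cdot\vk_{\beta'}$. A pair of modes
contributes to $|\vu|^2$ with a factor $q$, and to ${\sf S}:{\sf S}$ with a
factor $q^2$. On integrating over $z$, the coefficient of a monomial of zero
wavevector in $\Delta=D/\gamma-4\sK$ is found to be
\begin{equation}
\label{Delta}
\sum_{\beta,\beta'}q(q-2)\,\Phi_\beta\Phi_{\beta'}\,
E_{\alpha-\beta-\beta'}(K_\beta+K_{\beta'}),
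\end{equation}
where the sum is over ordered pairs. Subscripts 4 and 6 on $\sK$, $V$ and
$\Delta$ have the same meaning as on $D$ and $P$.

\subsection{Cubic coefficients}

Let $x$ be the coefficient of $Z_j$ in $h$, and $y$ that of $Z_1Z_2Z_2^*$. Let
$a$ be that of $Z_1Z_2$ or of $Z_1Z_2^*$, whose wavenumbers are
$K=2\cos(\vartheta/2)$ and $K=2\sin(\vartheta/2)$. Sums in this subsection run
over these two values. With $\mu=1-K^2+K^3/2$ and $\chi=1+2\cos^2\vartheta$,
Eqs.~(\ref{kin}) and (\ref{Delta}) give $K\Phi_a=\dot a-K^2x\dot x$ and
\begin{align}
\sK_4&=\dot x\dot y+\sum\Bigl[\frac{\dot a^2}{4K}
+\bigl(1-\tfrac12K\bigr)x\dot x\dot a+\tfrac14K^2a\dot x^2
+\tfrac12\mu x^2\dot x^2\Bigr],\\
V_4&=xy+\sum\bigl[\tfrac14(G+\Gamma K^2)a^2-\tfrac18\Gamma\chi x^4\bigr],
\qquad P_4=xy+\sum\tfrac14a^2,\\
\Delta_4&=\sum\bigl[-(a+2x^2)\dot x^2\sin^2\vartheta
+\tfrac12K(K^3+4K^2-8)\Phi_ax\dot x+K(K^2-1)\Phi_a^2\bigr].
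\end{align}
Variation of $\sK_4-V_4$ with respect to $y$ and $a$ gives $x=\cos t$ and
$a=a_0+a_2\cos2t$, where
\begin{equation}
a_0=\frac{K^2}{4(G+\Gamma K^2)},\qquad
a_2=\frac{K(8-4K-K^2)}{4[\Omega^2(K)-4]}.
\end{equation}
Variation with respect to $x$ gives
\begin{equation}
\ddot y+y+\sum\Bigl[\bigl(1-\tfrac12K\bigr)x\ddot a
+\tfrac12K^2\frac{d(a\dot x)}{dt}+\mu(x^2\ddot x+x\dot x^2)
-\tfrac12\Gamma\chi x^3\Bigr]=T_3x .
\end{equation}
It follows that $T_3=\sum\hat T$, $y=\sum\hat y\cos3t$ and
$\av{D_4}/\gamma=\av{4\sK_4+\Delta_4}=\sum\hat D$, with
\begin{align}
\hat T&=\bigl(\tfrac14K^2+K-2\bigr)a_2-\tfrac12K^2a_0-\tfrac12\mu
-\tfrac38\Gamma\chi,\\
8\hat y&=-\bigl(\tfrac34K^2-K+2\bigr)a_2-\tfrac12\mu-\tfrac18\Gamma\chi,\\
\hat D&=2Ka_2^2+\tfrac1{16}K^2(16-12K-K^2)a_2+\tfrac18K^4a_0
+\tfrac1{16}(4-3K^4+K^5).
\end{align}
Equation (\ref{gform}) becomes
\begin{equation}
\label{g}
g(\vartheta)=\sum\Bigl[\hat D-\frac{\hat T}{1+2\Gamma}-2(\hat y+a_0a_2)
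-s\,(4\hat y+a_2^2)\Bigr].
\end{equation}
For a single gravity wave the squared frequency is $1-|A|^2$, which is the
result of Penney \& Price (1952).

\subsection{Quintic coefficient}

The coefficient of $Z_1^2Z_2^2Z_3^2$ is unchanged if we set $Z_j^*=0$ and
$Z_j^3=0$. Up to permutations of the exponents, seven amplitudes remain:
\[
\begin{array}{c|ccccccc}
\alpha&100&110&200&210&211&220&221\\ \hline
h_\alpha&x&a&b&c&d&e&y\\
K_\alpha&1&1&2&\sqrt3&1&2&1
\end{array}
\]
The monomial $111$ has zero wavevector. Besides $E_{000}=1/\lambda$ and
$E_{100}=x$, we have
\begin{align*}
E_{110}&=a+\lambda x^2,\qquad E_{200}=b+\tfrac12\lambda x^2,\qquad
E_{111}=3\lambda ax+\lambda^2x^3,\\
E_{210}&=c+\lambda(a+b)x+\tfrac12\lambda^2x^3,\\
E_{211}&=d+\lambda(2cx+ab+a^2)+\lambda^2\bigl(b+\tfrac52a\bigr)x^2
+\tfrac12\lambda^3x^4,\\
E_{220}&=e+\lambda\bigl(2cx+b^2+\tfrac12a^2\bigr)+\lambda^2(a+b)x^2
+\tfrac14\lambda^3x^4 .
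\end{align*}
Since $\vk_i\cdot\vk_j=-1/2$ for $i\ne j$, the kinematic conditions are
\begin{align}
\dot x&=\Phi_x,\qquad \dot a=\Phi_a+x\dot x,\qquad
\dot b=2\Phi_b+2x\dot x,\nonumber\\
\dot c&=\sqrt3\,\Phi_c+\tfrac32\bigl[x(\Phi_a+2\Phi_b)+(a+x^2)\dot x\bigr],
\nonumber\\
\dot d&=\Phi_d+3x\Phi_c+(2a+4x^2)\Phi_b+\bigl(a-b+\tfrac12x^2\bigr)\Phi_a
+\bigl(2ax-bx-c+\tfrac12x^3\bigr)\dot x,\nonumber\\
\tfrac12\dot e&=\Phi_e+3x\Phi_c+2(b+x^2)\Phi_b+(a+x^2)\Phi_a+E_{210}(1)\dot x,
\label{kin6}\\
\dot y&=\Phi_y+x(2\Phi_e+\Phi_d)+3E_{110}(\sqrt3)\Phi_c+2E_{210}(2)\Phi_b
\nonumber\\
&\quad+[E_{111}(1)-E_{210}(1)]\Phi_a+[E_{211}(1)-E_{220}(1)]\dot x .\nonumber
\end{align}
We solve these in turn for the $\Phi_\alpha$ and substitute into $\psi_\alpha$.
With the abbreviation $\tau=1-\sqrt3/2$, the result is
\begin{align}
\sK_6={}&\dot x\dot y+(\dot a+x\dot x)\dot d+\tfrac12\dot b\dot e
+\frac{\dot c^2}{\sqrt3}+\dot c\bigl[2\tau x(\dot a+\dot b)+M_c\dot x\bigr]
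+\tfrac12M_x\dot x^2\nonumber\\
&+\tfrac12\dot a^2\bigl[a+2b+(2-3\tau)x^2\bigr]-3\tau x^2\dot a\dot b
+\tfrac12\dot b^2\bigl[b+(1-3\tau)x^2\bigr]\nonumber\\
&+\dot a\dot x\bigl[3c+(2-3\tau)ax+bx+(6\tau-\tfrac12)x^3\bigr]\nonumber\\
&+\dot b\dot x\bigl[c+(1-3\tau)ax-bx+(6\tau-\tfrac32)x^3\bigr],\label{K6}
\end{align}
where
\begin{align*}
M_c&=2\tau a+2b+(1-4\tau)x^2,\\
M_x&=d+2e+2cx+(2-3\tau)a^2-2ab+2b^2+[(12\tau-3)a+2b]x^2
+(\tfrac52-12\tau)x^4 .
\end{align*}
Each mixed term in (\ref{K6}) arises twice, from two different $\psi_\alpha$,
and the two values agree.

The coefficients of $|\nabla h|^2$ for $\alpha=110$, $200$, $111$, $210$, $211$
and $220$ are respectively $x^2$, $-x^2$, $6ax$, $(2b-a)x$, $6cx+4ab+a^2$ and
$4b^2-a^2$. Expansion of the surface area then gives
\begin{align}
V_6&=xy+ad+(1+3\Gamma)be+(1+2\Gamma)c^2
-\Gamma\bigl(\tfrac32cx^3+\tfrac94a^2x^2+\tfrac3{16}x^6\bigr),\\
P_6&=xy+ad+be+c^2 .
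\end{align}

\subsubsection{Solution to fifth order}

The equations for $x,a,b,c,d,e,y$ follow on varying $\sK_6-V_6$ with respect to
$y,d,e,c,a,b,x$ respectively. Define
\begin{equation}
n=\frac1{1-3\Gamma},\qquad m=\frac1{1+3\Gamma},\qquad
\ell=\frac1{7-3\Gamma},\qquad b_0=\frac{m-n}{2},
\end{equation}
and note that $2mn=m+n$. At first order $x=\cos t$. At second order
$\ddot a+a=x^2-\frac12\dot x^2$ and $\frac12\ddot b+(1+3\Gamma)b=\dot x^2$, so
that
\begin{equation}
\label{ab}
a=\tfrac12(1-x^2),\qquad b=b_0+nx^2,\qquad
\Phi_a=-2x\dot x,\qquad\Phi_b=(n-1)x\dot x .
\end{equation}
At third order we have
\begin{equation}
\begin{split}
\frac{2}{\sqrt3}\ddot c+2(1+2\Gamma)c={}&[2b_0-2n-4+(15-8n)\tau]x\\
&+\bigl[4n+5+(12n-21)\tau+\tfrac32\Gamma\bigr]x^3 .
\end{split}
\end{equation}
The right hand side equals $S_1\cos t+S_3\cos3t$, and $c=c_1\cos t+c_3\cos3t$,
where
\begin{gather}
S_1=m+\tau n-\tfrac14-\tfrac34\tau+\tfrac98\Gamma,\qquad
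S_3=(1+3\tau)n+\tfrac54-\tfrac{21}4\tau+\tfrac38\Gamma,\nonumber\\
c_j=\frac{S_j}{2(1+2\Gamma)-2j^2/\sqrt3}.\label{cj}
\end{gather}
At fourth order,
\begin{align}
\ddot d+d+2\tau x\ddot c+3(\dot c\dot x-cx)
={}&\tfrac12-\bigl[b_0-4n-5+(\tfrac{45}2-12n)\tau-\tfrac94\Gamma\bigr]x^2
\nonumber\\
&-\bigl[5n+8+(18n-\tfrac{63}2)\tau+\tfrac94\Gamma\bigr]x^4,
\end{align}
\begin{align}
\tfrac12\ddot e+(1+3\Gamma)e&+2\tau(x\ddot c+\dot x\dot c)-cx-\dot c\dot x
=(3-2n)b_0-1+\tfrac32\tau\nonumber\\
&-\bigl[4(1-n)b_0+4n^2+3n-9+(\tfrac{69}2-18n)\tau\bigr]x^2\nonumber\\
&+\bigl[6n^2+4n-\tfrac{19}2+(42-24n)\tau\bigr]x^4 .
\end{align}
The solutions are $d=\sum d_j\cos jt$ and $e=\sum e_j\cos jt$, with
\begin{align}
d_0&=\tau c_1-\tfrac14m+\tfrac38(1-2\tau)n+\tfrac9{16}\tau+\tfrac9{32}\Gamma,
\nonumber\\
3d_2&=-(3+\tau)c_1+(3-9\tau)c_3+\tfrac14m+(\tfrac14+3\tau)n+\tfrac32
-\tfrac92\tau,\nonumber\\
15d_4&=-(6+9\tau)c_3+(\tfrac58+\tfrac94\tau)n+1-\tfrac{63}{16}\tau
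+\tfrac9{32}\Gamma,\nonumber\\
e_0&=m\bigl[c_1+b_0+\tfrac14n^2-\tfrac1{16}\bigr],\label{de}\\
e_2&=n\bigl[-2\tau c_1-(2+6\tau)c_3+\tfrac12m+(3\tau-2)n+\tfrac14
-\tfrac{15}4\tau\bigr],\nonumber\\
e_4&=\ell\bigl[(1-12\tau)c_3-\tfrac34n^2+(3\tau-\tfrac12)n+\tfrac{19}{16}
-\tfrac{21}4\tau\bigr].\nonumber
\end{align}
At fifth order the resonant term is balanced by the change in wavenumber, and
\begin{align}
\ddot y+y+x\ddot d&+\frac{d}{dt}\bigl[(d+2e)\dot x+(2n-1)cx\dot x\bigr]
+M_c\ddot c+\sqrt3\,\dot b\dot c\nonumber\\
&-c\dot x^2-\tfrac92\Gamma cx^2+\sum_{j=1,3,5}\rho_j\cos jt=T_5x .\label{yeq}
\end{align}
The $\rho_j$ collect the terms that contain only $x$, $a$ and $b$:
\begin{align*}
\rho_1&=-\tfrac34(1-2\tau)n^2+(\tfrac32-\tfrac{27}4\tau)n-\tfrac12m^2
+\tfrac58m-\tfrac98+\tfrac{207}{32}\tau-\tfrac{27}{32}\Gamma,\\
\rho_3&=(\tfrac98-\tfrac34\tau)n^2+\tfrac{15}{16}(1-4\tau)n-\tfrac98m
-\tfrac{11}{16}+\tfrac{423}{64}\tau-\tfrac9{64}\Gamma,\\
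16\rho_5&=(2-12\tau)n^2+(1-24\tau)n-19+\tfrac{315}4\tau-\tfrac94\Gamma .
\end{align*}
By the definition of $A_j$, $y=y_3\cos3t+y_5\cos5t$. The three harmonics of
(\ref{yeq}) give
\begin{align}
T_5={}&-3(S_1c_1+S_3c_3)+(\tfrac92\tau-3)n^2+\tfrac{15}8(1-6\tau)n
+\tfrac32m(1-m)\nonumber\\
&-\tfrac{15}8+\tfrac{261}{32}\tau-\tfrac98\Gamma,\label{T5}\\
8y_3={}&-\tfrac72d_2-\tfrac{13}2d_4+3(e_4-e_2)
+\bigl[(\tau-3)n+\tfrac34+\tfrac54\tau-\tfrac98\Gamma\bigr]c_1\nonumber\\
&-\bigl[9m+5-\tfrac{27}2\tau+\tfrac94\Gamma\bigr]c_3+\rho_3,\\
24y_5={}&-\tfrac{21}2d_4-5e_4
+\bigl[(3\tau-10)n-\tfrac34+\tfrac{45}4\tau-\tfrac98\Gamma\bigr]c_3+\rho_5 .
\end{align}

\subsubsection{Work and dissipation}

The harmonics of $P_6$ on which the driving force does work are
\begin{align}
p_2&=\tfrac12y_3+\tfrac14(d_2-d_0)-\tfrac18d_4+\tfrac12(me_2+ne_0)
+\tfrac14ne_4+\tfrac12c_1^2+c_1c_3,\nonumber\\
p_4&=\tfrac12(y_3+y_5)+\tfrac14d_4-\tfrac18d_2+\tfrac12me_4+\tfrac14ne_2
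+c_1c_3,\label{pj}\\
p_6&=\tfrac12y_5-\tfrac18d_4+\tfrac14ne_4+\tfrac12c_3^2 .\nonumber
\end{align}
The averaged Lagrangian $\av{\sK_6-V_6}$ is homogeneous of degree six when each
amplitude is weighted by its order. It is stationary in every variable except
$x$, for which its variational derivative is $-T_5x$. Euler's theorem then
gives $\av{\sK_6}=\av{V_6}-T_5/12$, where
\begin{equation}
\label{Vav}
4\av{V_6}=d_0-\tfrac12d_2+2e_0+(2n-1)e_2+2(1+2\Gamma)(c_1^2+c_3^2)
-\tfrac38\Gamma(6c_1+2c_3+1).
\end{equation}
Since $\sK_6+V_6-\frac12T_5x^2$ is constant in time, the solution must also
satisfy $T_5=6V_6|_{t=0}-12\av{V_6}$. This provides a check on the algebra.
Both this relation and (\ref{T5}) give $T_5=-3.633$ at $\Gamma=0$, and
$T_5=-2.944$ at $\Gamma=1$.

It remains to evaluate (\ref{Delta}). Pairs with $q=0$ or $q=2$ drop out, and
among them are all those that contain $\Phi_y$. The others give
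\begin{align}
\Delta_6={}&-\tfrac32\dot x^2E_{211}(2)-3\dot x\Phi_aE_{210}(2)
+12\dot x\Phi_bE_{210}(3)-3x\dot x\Phi_d+16x\dot x\Phi_e\nonumber\\
&+\dot x\Phi_c\bigl[(12-8\sqrt3)E_{200}(1+\sqrt3)
+(9+4\sqrt3)E_{110}(1+\sqrt3)\bigr]\nonumber\\
&-\tfrac32\Phi_a^2E_{110}(2)+16\Phi_a\Phi_bE_{110}(3)
+(9+4\sqrt3)x\Phi_a\Phi_c\nonumber\\
&+48\Phi_b^2E_{200}(4)+(60+32\sqrt3)x\Phi_b\Phi_c+24\Phi_b\Phi_e
+8\sqrt3\,\Phi_c^2 .
\end{align}
On using (\ref{kin6}) and (\ref{ab}), this reduces to
\begin{align}
\Delta_6={}&-\tfrac32d\dot x^2-3x\dot x\dot d+(12n-4)x\dot x\dot e
-(12n+7)cx\dot x^2+8\sqrt3\,\Phi_c^2\nonumber\\
&+\sqrt3\,\Phi_c\dot x\bigl[5-3\tau-8\tau b_0+(24n-50+23\tau)x^2\bigr]
-\tfrac34(1+2b_0)\dot x^2\nonumber\\
&+\bigl[\tfrac{31}2n-12+(\tfrac{29}2-20n)b_0\bigr]x^2\dot x^2
+\bigl[28n^2-\tfrac{249}2n+\tfrac{413}4\bigr]x^4\dot x^2 .
\end{align}
Here $\sqrt3\,\Phi_c=\eta_1\sin t+\eta_3\sin3t$, with
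$\eta_1=\frac34n-\frac9{16}-c_1$ and $\eta_3=\frac34n-\frac{21}{16}-3c_3$.
The time average is
\begin{align}
\av{\Delta_6}={}&-\tfrac34d_0-\tfrac98d_2+(6n-2)e_2-\tfrac18(12n+7)(c_1-c_3)
+\frac4{\sqrt3}(\eta_1^2+\eta_3^2)\nonumber\\
&-\tfrac12\eta_1\bigl[6n-8\tau b_0-\tfrac{15}2+\tfrac{11}4\tau\bigr]
-\tfrac12\eta_3\bigl[6n-\tfrac{25}2+\tfrac{23}4\tau\bigr]\nonumber\\
&+3n^2-7n-\tfrac3{32}m+\tfrac{293}{64}.\label{Dav}
\end{align}

Substitution into (\ref{Lform}) yields our main result,
\begin{equation}
\label{main}
\boxed{\begin{gathered}
\Lambda(k_c)=\Lambda_0+\Lambda_1\,\kappa\cos\phi+\Lambda_2\,\kappa'\cos\phi'
+O(\gamma^{1/2}),\\
\Lambda_0=4\av{V_6}+\av{\Delta_6}
-\Bigl(\frac13+\frac1{1+2\Gamma}\Bigr)T_5-4p_2,\qquad
\Lambda_1=-8p_4,\qquad\Lambda_2=-12p_6 .
\end{gathered}}
\end{equation}
Equations (\ref{cj})--(\ref{Dav}) give the three coefficients exactly, as
rational functions of $\Gamma$. They are easier to use in partial fractions.
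With
\[
\xi=\Bigl(\Gamma+\frac12-\frac1{2\sqrt3}\Bigr)^{-1},\qquad
\zeta=\Bigl(\frac{3\sqrt3-1}{2}-\Gamma\Bigr)^{-1},
\]
and with the constants rounded, we have
\begin{align}
\Lambda_0={}&-8.5866n^3+7.8010n^2-1.0093n+r_0,\label{L0}\\
r_0={}&-13.4413m^2+12.1665m+0.45335\xi^2+1.51516\xi+2.2251\zeta^2-2.2597\zeta
\nonumber\\
&+0.1677\ell-12.0303/(1+2\Gamma)+0.8556+0.5584\Gamma,\nonumber\\
\Lambda_1={}&2.1154n^3-2.0706n^2+0.4637n+r_1,\label{L1}\\
r_1={}&4.2260m-0.8185\xi-1.3210\zeta+0.3354\ell+0.2696+0.4313\Gamma,\nonumber\\
\Lambda_2={}&0.375n^3-0.9494n^2+0.2097n-0.4282\zeta^2+1.3821\zeta\nonumber\\
&-0.5032\ell+0.0995+0.1389\Gamma,\\
T_5={}&-1.5866n^2+0.8017n+4.6471m^2+10.1986m-3.7157\xi\nonumber\\
&+0.8564\zeta-0.5190-2.1797\Gamma .\label{T5pf}
\end{align}
Some values of these expressions and of (\ref{g}) are listed in Table 1.

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc|rrrr}
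$\Gamma$&$g_0$&$g(\pi/3)$&$g(\pi/2)$&$\Lambda_0$&$\Lambda_1$&$\Lambda_2$&$T_5$\\
\hline
0&$1.750+0.500s$&$1.814+0.321s$&$1.809+0.105s$&2.529&0.549&0.224&$-3.63$\\
0.025&$1.797+0.481s$&$1.708+0.333s$&$1.725+0.106s$&0.256&0.914&0.188&$-3.36$\\
0.1&$2.585+0.320s$&$1.493+0.370s$&$1.519+0.111s$&$-9.268$&2.927&0.078&$-3.74$\\
0.45&$22.60-5.890s$&$3.841+0.174s$&$1.026+0.126s$&267.2&$-67.28$&$-16.34$&$-16.66$\\
1&$2.115-0.063s$&$3.690-1.185s$&$0.805+0.095s$&4.523&$-1.051$&0.627&$-2.94$
\end{tabular}
\caption{Coefficients at $k=k_c$ in the limit $\gamma\to0$, with
$s=\kappa\cos\phi$.}
\end{table}

\subsection{Pattern selection near onset}

We set $\kappa'=0$ from now on. The number $N$ of waves in the pattern is
decided at cubic order. The Lyapunov function of a regular pattern is
proportional to $-1/\bar g_N$, where
$\bar g_N=[g_0+\sum_{j=1}^{N-1}g(j\pi/N)]/N$ (Zhang \& Vi\~nals 1997b). The
smallest positive $\bar g_N$ is therefore preferred.

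This allows a test of the reduction of section 2. For sinusoidal forcing,
(\ref{g}) gives $\bar g_2=\bar g_3$ at $\Gamma=0.474$, and $\bar g_3=\bar g_4$
at $\Gamma=0.379$. For the fluid of Binks \& van de Water (1997), with
$\rho=0.8924$ g/cm$^3$ and $\sigma=18.3$ dyn/cm, the corresponding driving
frequencies are 35.2 and 29.4 Hz. The transitions were observed at about 35
and 29 Hz. The calculation at finite viscosity gives 35.4 and 28.7 Hz, and the
quasi-potential model 32.8 and 27.9 Hz (Chen \& Vi\~nals 1997).

We now turn to the sign of $\Lambda$, which decides the structure of the
pattern when $N=3$.

\subsubsection{$\Gamma>1/3$}

The component $\sin(4t+\phi)$ excites waves of frequency 2 and wavenumber
$K_r$, with $\Omega(K_r)=2$, when $f\kappa K_r/2>\gamma K_r^2$. As
$\gamma\to0$, the subharmonic side of the bicritical line is thus
$\kappa<2K_r$. We show that $\Lambda>0$ in the whole of this region for
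$1/3<\Gamma\le1$.

In this range $n\le-1/2$ and $4^{1/3}\le K_r<2$. The dispersion relation can
be written as
\[
|n|(2-K_r)=\frac{K_r^3-K_r}{K_r^2+2K_r+6}.
\]
The right hand side increases with $K_r$ and exceeds $0.206$, so that
$|s|<4-0.412/|n|$.

Next we bound $r_0$ and $r_1$. At
$\Gamma=\frac13,\frac12,\frac23,\frac56,1$ they take the values
\[
r_0=0.319,\ 0.349,\ 0.489,\ 0.696,\ 0.995,\qquad
r_1=0.331,\ 0.259,\ 0.178,\ 0.083,\ -0.037 .
\]
Keeping only their convex terms gives $r_0''<87$ and $r_1''<10$ on the
interval. They therefore lie at most $87/288$ and $10/288$ below their
piecewise linear interpolants, whence $r_0>0$ and $r_1>-0.073$. A term by term
estimate also gives $r_1<1.5$.

At $s=4-0.412/|n|$, Eqs.~(\ref{L0}) and (\ref{L1}) now imply
\begin{equation}
\Lambda>0.124|n|^3+0.39n^2+0.007|n|-0.101>0 ,
\end{equation}
while at $s=-4$ they imply $\Lambda>3.52+4(1.01-1.5)>0$. Since $\Lambda$ is
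linear in $s$, it is positive for every admissible $\kappa$ and $\phi$. Hence
hexagons of critical wavenumber are unstable at onset for all $\Gamma>1/3$.
Wherever the cubic equations select three waves in this range, the pattern is
triangular.

\subsubsection{$\Gamma<1/3$}

The leading pole of $\Lambda_0$ at $\Gamma=1/3$ is of odd order, and so the
selection under sinusoidal forcing is reversed across the second harmonic
resonance. In fact $\Lambda_0<0$ for all $0.05\le\Gamma<1/3$. The polynomial
part of (\ref{L0}) is less than $-4.37$ there. The remainder satisfies
$r_0<3.4$, because $r_0''>-490$ and $r_0=2.25$, $1.29$, $0.54$, $0.32$ at
$\Gamma=0.05$, $0.1$, $0.2$, $1/3$. Three waves therefore form hexagons in this
range. Closer to the gravity limit, $\Lambda_0$ changes sign again at
$\Gamma\approx0.028$.

With two frequencies, the boundary between hexagons and triangles in the
$(\kappa,\phi)$ plane is
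\begin{equation}
\label{line}
\kappa\cos\phi=-\Lambda_0(\Gamma)/\Lambda_1(\Gamma).
\end{equation}
This line can cross the region in which three waves are preferred. As an
example take $\Gamma=0.025$, for which
\[
\bar g_1=1.797+0.481s,\quad \bar g_2=1.761+0.294s,\quad
\bar g_3=1.738+0.383s,\quad \bar g_4=1.845+0.411s .
\]
The smallest of the four is $\bar g_3$ for $-0.61<s<0.27$, and (\ref{line})
gives $s=-0.28$. For $\kappa=0.5$, increasing $\phi$ from $0$ to $\pi$ thus
leads from squares to triangles at $\phi\approx58^\circ$, and from triangles to
hexagons at $\phi\approx124^\circ$.

\subsubsection{Dependence on the wavenumber}

Near its minimum, the neutral curve (\ref{neutral}) has
$f_n'/f_n=(1+2\Gamma)^2(k-k_c)/(4\gamma^2)$. For $k-k_c=O(\gamma^2)$,
Eqs.~(\ref{exact}) and (\ref{Lform}) then give
\begin{equation}
\Lambda(k)=\Lambda(k_c)+(1+2\Gamma)\,T_5\,\frac{k-k_c}{4\gamma^2}.
\end{equation}
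The coefficient $T_5$ is negative for every $\Gamma\ne1/3$ in $[0,1]$, as can
be seen by splitting (\ref{T5pf}) into three groups. The terms in $n$ have a
negative sum, because $n\ge1$ or $n<0$. So do those in $m$ and $\xi$, because
$\xi\ge3m(1+0.366m)$ and $m\le1$. The remainder is convex, and is negative at
both ends of the interval. It follows that $\Lambda$ vanishes at
\begin{equation}
k_*=k_c+\frac{4\gamma^2\Lambda(k_c)}{(1+2\Gamma)|T_5|},
\end{equation}
and that the phase $\Psi$ relaxes to triangles for $k<k_*$ and to hexagons for
$k>k_*$. The coefficient $g(\vartheta)$ changes in the same way, with $T_3$ in
place of $T_5$, so the stability of the moduli has to be examined at the same
value of $k$.

\section{Discussion and summary}

Our results are obtained by taking $\varepsilon\to0$ first and $\gamma\to0$
afterwards, for a deep fluid with a clean surface. A detuning of order
$\gamma^2$ changes $\Lambda$ by an amount of order one, and the nonlinear
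frequency shift acts as a detuning. The truncation (\ref{swae}) therefore
requires $R^2\ll\gamma^2$. The damping of the second harmonic must also be small
compared with its detuning, that is $8\gamma\ll|1-3\Gamma|$. Stability refers
to perturbations of the critical amplitudes, and slow spatial modulations have
not been considered.

These conditions limit the comparison with existing experiments. That of
M\"uller (1993) has $\gamma=0.17$ and lies close to the triad resonance at
$\Gamma=0.655$. The hexagons of Kudrolli \& Gollub (1996) were observed in a
shallow layer. The three wave state of Binks \& van de Water (1997) is usually
called hexagonal, and falls in the range in which we predict triangles.
However, $8\gamma$ is comparable with $|1-3\Gamma|$ there. The agreement found
for the transition frequencies tests the method at cubic order only, and the
sign of $\Lambda$ remains a prediction. A direct test would require a
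measurement of $\Psi$ together with an accurate value of $k-k_c$.

In summary, we have resolved the degeneracy between hexagonal and triangular
patterns that is left by the cubic theory of subharmonic Faraday waves, in the
limit of weak damping. The deciding coefficient is given in closed form by
(\ref{main}), and includes nonlinear damping, nonlinear forcing and the shift
of the critical wavenumber. For a frequency ratio of $1/2$, it favours
triangles at every $\Gamma>1/3$, whatever the relative amplitude and phase of
the two components. For $\Gamma<1/3$ the two patterns are separated by the
line (\ref{line}). In both cases the selection is reversed by a change of order
$\gamma^2$ in the wavenumber.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Andrews, D. G. \& McIntyre, M. E. 1978 {\it J. Fluid Mech.} {\bf 89}, 609.

Binks, D. \& van de Water, W. 1997 {\it Phys. Rev. Lett.} {\bf 78}, 4043.

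Chen, P. \& Vi\~nals, J. 1997 {\it Phys. Rev. Lett.} {\bf 79}, 2670
(arXiv:patt-sol/9702002).

Chen, P. \& Vi\~nals, J. 1999 {\it Phys. Rev.} E {\bf 60}, 559.

Golubitsky, M., Swift, J. W. \& Knobloch, E. 1984 {\it Physica} D {\bf 10}, 249.

Kudrolli, A. \& Gollub, J. P. 1996 {\it Physica} D {\bf 97}, 133.

Kumar, K. \& Bajaj, K. M. S. 1995 {\it Phys. Rev.} E {\bf 52}, R4606.

Lamb, H. 1932 {\it Hydrodynamics}, 6th edn. Cambridge University Press.

Longuet-Higgins, M. S. 1953 {\it Phil. Trans. R. Soc. Lond.} A {\bf 245}, 535.

Mancebo, F. J. \& Vega, J. M. 2004 {\it Physica} D {\bf 197}, 346.

Miles, J. W. 1993 {\it J. Fluid Mech.} {\bf 248}, 671.

Milner, S. T. 1991 {\it J. Fluid Mech.} {\bf 225}, 81.

M\"uller, H. W. 1993 {\it Phys. Rev. Lett.} {\bf 71}, 3287.

Penney, W. G. \& Price, A. T. 1952 {\it Phil. Trans. R. Soc. Lond.} A
{\bf 244}, 254.

Porter, J. \& Silber, M. 2002 {\it Phys. Rev. Lett.} {\bf 89}, 084501.

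Silber, M., Topaz, C. M. \& Skeldon, A. C. 2000 {\it Physica} D {\bf 143}, 205.

Skeldon, A. C. \& Guidoboni, G. 2007 {\it SIAM J. Appl. Math.} {\bf 67}, 1064.

Skeldon, A. C. \& Porter, J. 2011 {\it Phys. Rev.} E {\bf 84}, 016209.

Skeldon, A. C. \& Rucklidge, A. M. 2015 {\it J. Fluid Mech.} {\bf 777}, 604.

Vega, J. M., Knobloch, E. \& Martel, C. 2001 {\it Physica} D {\bf 154}, 313.

Westra, M.-T., Binks, D. J. \& van de Water, W. 2003 {\it J. Fluid Mech.}
{\bf 496}, 1.

Yoshimatsu, K. \& Funakoshi, M. 1998 {\it J. Phys. Soc. Japan} {\bf 67}, 451.

Zhang, W. \& Vi\~nals, J. 1997a {\it J. Fluid Mech.} {\bf 336}, 301.

Zhang, W. \& Vi\~nals, J. 1997b {\it J. Fluid Mech.} {\bf 341}, 225
(arXiv:patt-sol/9701009).

\endgroup
\end{document}
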